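# Rees Algebras, Monomial Subrings and Integer Rounding: a Short Proof of the Duality Theorem

Claude

*Autonomous unpublished manuscript*

## Abstract

The duality theorem of Brennan, Dupont and Villarreal attaches five equivalent conditions to a clutter. Two concern the normality of monomial algebras, one concerns a Hilbert basis, and two are integer rounding properties. We prove the theorem by showing that each condition says the same thing about one family of linear systems: those with a real solution have an integral solution. The proof uses neither blocking and antiblocking polyhedra nor the theorems of Baum and Trotter. It applies to all non-negative integer matrices.

## 1 Introduction

Let $K$ be a field and let $R=K[x_1,\ldots,x_n]$. Let $A$ and $A^*$ be $n\times q$ matrices, $q\geq 1$, with entries in $\mathbb N=\{0,1,\ldots\}$, whose columns $v_i$ and $v_i^*$ satisfy
$$v_1+v_1^*=\cdots=v_q+v_q^*=u$$
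for some $u\in\mathbb N^n$. Zero rows and zero columns are allowed. The basic example is the incidence matrix $A$ of a clutter, with $u=\mathbf 1=(1,\ldots,1)$.

Two *monomial algebras* are attached to these data: (i) the *Rees algebra*
$$R[It]=K[x_1,\ldots,x_n,x^{v_1}t,\ldots,x^{v_q}t]\subset R[t]$$
of the ideal $I=(x^{v_1},\ldots,x^{v_q})$, and (ii) the *homogeneous monomial subring*
$$S^*=K[x^wt\mid w\in W]\subset R[t],$$
where $W$ is the set of all $w\in\mathbb N^n$ such that $w\leq v_i^*$ for some $i$. A finite set $\mathcal A\subset\mathbb Z^m$ is a *Hilbert basis* if $\mathbb N\mathcal A=\mathbb R_+\mathcal A\cap\mathbb Z^m$. The integer rounding properties are recalled in Definition 2.1.

Our aim is a short proof of the following result.

**Theorem 2.3** *The following conditions are equivalent:*

(a) *$R[It]$ is normal.*

(b) *$S^*$ is normal.*

(c) *$\{-e_1,\ldots,-e_n,(v_1^*,1),\ldots,(v_q^*,1)\}$ is a Hilbert basis.*

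(d) *The system $x\geq0;\ xA\geq\mathbf 1$ has the integer rounding property.*

(e) *The system $x\geq0;\ xA^*\leq\mathbf 1$ has the integer rounding property.*

For incidence matrices of clutters this is the duality theorem of Dupont's thesis [5, Theorem 1.2.11], published in [3, Theorem 2.12]. The thesis has several main results, and we take this one as its central theorem. The version stated in the introduction of [5] is obtained by interchanging $A$ and $A^*$.

The proof in [3, 5] computes a blocking polyhedron and an antiblocking polyhedron. It then uses two theorems of Baum and Trotter [1] to pass between rounding properties and integer decomposition properties of these polyhedra. Dupont, Muñoz-George and Villarreal [6, Section 3] later gave a short direct proof of (a) $\Leftrightarrow$ (d), an equivalence first shown in [7]. For (d) $\Leftrightarrow$ (e) they refer to [3]. We know of no earlier proof of the whole theorem that avoids the polyhedral theory.

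Our proof compares the five conditions one lattice point at a time (Lemma 2.2). Apart from the attainment of finite optima in linear programming, it needs only the usual normality criterion for semigroup rings and the clearing of denominators.

Several of its elementary steps have precedents. The substitution $(a,b)\mapsto(bu-a,b)$, with $u=\mathbf 1$, is implicit in [5, Proposition 1.2.8]. Positive parts occur in [5, Remark 1.2.3], and the raising and lowering of entries occur in the proof of [5, Theorem 1.2.10]. Our treatment of (d) is essentially that of [6]. The general link between rounding and Hilbert bases is due to Giles and Orlin [10, Theorem 22.18], and complementation of fractional packings and coverings is studied in [8]. Our contribution is the pointwise equivalence, which shows that these steps alone prove the theorem. In particular it ties (b) directly to (c), and so removes the longest part of the earlier proof.

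Section 2 contains the complete proof. In Section 3 we draw some consequences and give brief proofs of two other main results of [5].

## 2 Integer rounding properties and duality

Throughout, $\Lambda$ stands for either $\mathbb N$ or $\mathbb R_+$. We write $|y|$ for the sum of the entries of $y$, and $a_+$ for the vector with entries $\max\{a_j,0\}$. Two standard facts about a finite set $\mathcal A\subset\mathbb Z^m$ will be used.

**(F1)** A vector $z\in\mathbb Z^m$ lies in $\mathbb R_+\mathcal A$ if and only if $kz\in\mathbb N\mathcal A$ for some integer $k\geq1$. Indeed, by Carathéodory's theorem such a vector is a non-negative combination of linearly independent elements of $\mathcal A$, and the coefficients are then rational.

**(F2)** The semigroup ring $K[\mathbb N\mathcal A]$ is normal if and only if $\mathbb N\mathcal A=\mathbb R_+\mathcal A\cap\mathbb Z\mathcal A$; see [4, Section 6.1].

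**Definition 2.1** For $a\in\mathbb Z^n$ set
$$\nu_\Lambda(a)=\sup\{|y| : y\in\Lambda^q,\ Ay\leq a\},\qquad \rho_\Lambda(a)=\inf\{|y| : y\in\Lambda^q,\ A^*y\geq a\},$$
with $\sup\emptyset=-\infty$ and $\inf\emptyset=+\infty$. Finite values are attained. The system $x\geq0;\ xA\geq\mathbf 1$ has the *integer rounding property* if $\nu_{\mathbb N}(a)=\lfloor\nu_{\mathbb R_+}(a)\rfloor$ whenever $\nu_{\mathbb R_+}(a)$ is finite. The system $x\geq0;\ xA^*\leq\mathbf 1$ has this property if $\rho_{\mathbb N}(a)=\lceil\rho_{\mathbb R_+}(a)\rceil$ whenever $\rho_{\mathbb R_+}(a)$ is finite.

Consider the following subsets of $\mathbb Z^{n+1}$, where $e_j$ is the $j$th unit vector:
$$\begin{aligned}
\mathcal A'&=\{e_1,\ldots,e_n,(v_1,1),\ldots,(v_q,1)\},\\
\mathcal B&=\{(w,1)\mid w\in W\},\\
\Gamma&=\{-e_1,\ldots,-e_n,(v_1^*,1),\ldots,(v_q^*,1)\}.
\end{aligned}$$
Thus $R[It]=K[\mathbb N\mathcal A']$ and $S^*=K[\mathbb N\mathcal B]$.

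**Lemma 2.2** *Let $(a,b)\in\mathbb Z^n\times\mathbb N$. The system*
$$|y|=b,\qquad A^*y\geq a \tag{$*$}$$
*has a solution $y\in\Lambda^q$ if and only if any one of the following holds:*

(a′) $(bu-a,b)\in\Lambda\mathcal A'$.

(b′) $(a_+,b)\in\Lambda\mathcal B$.

(c′) $(a,b)\in\Lambda\Gamma$.

(d′) $\nu_\Lambda(bu-a)\geq b$.

(e′) $\rho_\Lambda(a)\leq b$.

**Proof.** By the definition of $\Gamma$, the solvability of $(*)$ is (c′). Raising an entry of $y$ preserves $A^*y\geq a$, so we may replace $|y|=b$ by $|y|\leq b$. This gives (e′).

Since $Ay+A^*y=|y|u$, the system $(*)$ can be rewritten as
$$|y|=b,\qquad Ay\leq bu-a.$$
Its solvability is therefore (a′). Lowering entries of $y$ preserves $Ay\leq bu-a$, so we may replace $|y|=b$ by $|y|\geq b$. This gives (d′).

Finally we show (b′) $\Leftrightarrow$ (c′). By (F1) and the identity $(ka)_+=ka_+$, it suffices to treat $\Lambda=\mathbb N$. As $A^*$ is non-negative, (c′) then says that
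$$a_+\leq v_{i_1}^*+\cdots+v_{i_b}^*$$
for some $i_1,\ldots,i_b$. Given this inequality, lower the entries of the summands one unit at a time, keeping them non-negative, until equality holds. This writes $a_+$ as a sum of $b$ elements of $W$, which is (b′). Conversely, any sum of $b$ elements of $W$ satisfies such an inequality. $\Box$

**Theorem 2.3** *The conditions* (a)–(e) *of the introduction are equivalent. They hold if and only if, for every $(a,b)\in\mathbb Z^n\times\mathbb N$, the system $(*)$ has a solution in $\mathbb N^q$ whenever it has one in $\mathbb R_+^q$.*

**Proof.** By Lemma 2.2, it is enough to see that each of (a)–(e) asserts that its primed counterpart is independent of $\Lambda$, for all $(a,b)$. Note that as $(a,b)$ runs through $\mathbb Z^n\times\mathbb N$, so does $(bu-a,b)$, while $(a_+,b)$ runs through $\mathbb N^{n+1}$.

For (c) this is the definition of a Hilbert basis.

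For (a) and (b) it is (F2), because $\mathbb Z\mathcal A'$ and $\mathbb Z\mathcal B$ contain all integral vectors of the corresponding cones. Indeed $\mathbb Z\mathcal A'=\mathbb Z^{n+1}$. The set $\mathcal B$ contains $e_{n+1}$, and it contains $e_j+e_{n+1}$ for every $j\leq n$ such that the $j$th coordinate does not vanish on $\mathcal B$.

For (d) and (e), let $c\in\mathbb Z^n$. If $\nu_{\mathbb R_+}(c)$ is finite, then $\nu_{\mathbb N}(c)=\lfloor\nu_{\mathbb R_+}(c)\rfloor$ says exactly that $\nu_{\mathbb N}(c)$ and $\nu_{\mathbb R_+}(c)$ have the same lower bounds $b\in\mathbb N$. Likewise, if $\rho_{\mathbb R_+}(c)$ is finite, then $\rho_{\mathbb N}(c)=\lceil\rho_{\mathbb R_+}(c)\rceil$ says that these two values have the same upper bounds $b\in\mathbb N$. An infinite real optimum imposes no condition, since it equals the integral optimum: either both programs are infeasible, or $A$ has a zero column and both values of $\nu$ are $+\infty$. $\Box$

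**Example 2.4** Let $I=(x_1^2,x_2^2)$, $u=(2,2)$, $a=(1,1)$ and $b=1$. The only solution of $(*)$ is $y=(1/2,1/2)$, and this one point defeats all five conditions. The monomial $x_1x_2t$ belongs to the normalizations of $R[It]$ and $S^*$, but to neither ring. The vector $(1,1,1)$ lies in $\mathbb R_+\Gamma\setminus\mathbb N\Gamma$. Finally $\nu_{\mathbb R_+}(a)=\rho_{\mathbb R_+}(a)=1$, whereas $\nu_{\mathbb N}(a)=0$ and $\rho_{\mathbb N}(a)=2$.

## 3 Applications to monomial ideals and clutters

Any non-negative integer matrix can serve as $A$, or as $A^*$, if $u$ is chosen large enough. Hence Theorem 2.3 also contains [5, Corollary 1.1.8] and [5, Theorem 1.2.5], which are (a) $\Leftrightarrow$ (d) and (b) $\Leftrightarrow$ (e) for arbitrary such matrices. Moreover, Lemma 2.2 keeps $b$ fixed, so the duality holds in each degree.

**Corollary 3.1** *Let $b\geq1$ and $P=\mathrm{conv}(W)$. Then $I^b$ is integrally closed if and only if every lattice point of $bP$ is a sum of $b$ elements of $W$.*

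**Proof.** The integral closure of $I^b$ is generated by the monomials $x^c$ such that $x^{kc}\in I^{kb}$ for some $k\geq1$. By (F1), the first condition therefore says that (a′) is independent of $\Lambda$ for this $b$ and all $a$. The second says the same of (b′). Now apply Lemma 2.2. $\Box$

The main results of [5] on uniform clutters and on parallelizations also have brief proofs in this language. The ideas in these two proofs are known, and we indicate their sources.

Let $\mathcal C$ be a clutter with incidence matrix $A$ and edge ideal $I(\mathcal C)=I$. If $\mathcal C$ has the max-flow min-cut property, then by definition $\nu_{\mathbb N}=\nu_{\mathbb R_+}$ on $\mathbb N^n$. The next argument specializes the one showing that the active rows of a totally dual integral system form a Hilbert basis [10, Theorem 22.5].

**Proposition 3.2** ([5, Theorem 2.2.6]) *Suppose that all edges of $\mathcal C$ have $d\geq1$ vertices and that $\mathcal C$ has the max-flow min-cut property. Then $\mathcal A=\{v_1,\ldots,v_q\}$ is a Hilbert basis, and the $r\times r$ minors of $A$ have greatest common divisor $1$, where $r=\mathrm{rank}(A)$.*

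**Proof.** Let $a=A\lambda$ be integral, with $\lambda\in\mathbb R_+^q$. There is $y\in\mathbb N^q$ with $Ay\leq a$ and $|y|\geq|\lambda|$. Then $|Ay|=d|y|\geq d|\lambda|=|a|$, so $Ay=a$. Thus $\mathcal A$ is a Hilbert basis.

If $z\in\mathbb R\mathcal A\cap\mathbb Z^n$, then for a large integer $k$ the vector $z+k(v_1+\cdots+v_q)$ lies in $\mathbb R_+\mathcal A\cap\mathbb Z^n=\mathbb N\mathcal A$. Hence $z\in\mathbb Z\mathcal A$, and $\mathbb Z^n/\mathbb Z\mathcal A$ is torsion-free. The assertion on minors follows from the Smith normal form. $\Box$

For $m\in\mathbb N^n$, the *parallelization* $\mathcal C^m$ has $m_j\geq0$ copies of the vertex $x_j$. Its edges arise from those of $\mathcal C$ by choosing one copy of each vertex. The projection used below comes from the theory of expansions; see [2] and [9, Theorem 2.16].

**Proposition 3.3** ([5, Theorem 3.1.3]) *If $I(\mathcal C)$ is normal, then so is $I(\mathcal C^m)$.*

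**Proof.** Given an exponent vector $c$ on the vertices of $\mathcal C^m$, let $\pi(c)_j$ be the sum of its entries at the copies of $x_j$. Then
$$x^c\in I(\mathcal C^m)^b\iff x^{\pi(c)}\in I(\mathcal C)^b.$$
For $\Rightarrow$, identify the copies of each vertex. For $\Leftarrow$, take $b$ edges of $\mathcal C$ that use each $x_j$ at most $\pi(c)_j$ times, and distribute these uses among the copies of $x_j$ within the bounds given by $c$.

Now if $x^{kc}\in I(\mathcal C^m)^{kb}$, then $x^{k\pi(c)}\in I(\mathcal C)^{kb}$. Normality gives $x^{\pi(c)}\in I(\mathcal C)^b$, and hence $x^c\in I(\mathcal C^m)^b$. $\Box$
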